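\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\vv}[1]{{\bf v}_{#1}}
\newcommand{\hv}[1]{\hat{\bf v}_{#1}}
\newcommand{\arc}[1]{\langle #1\rangle}
\newcommand{\Sym}{{\mathcal S}}
\newcommand{\Aff}{\widetilde{\mathcal S}_n}
\newcommand{\Mon}{{\mathcal M}_n}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}

\begin{document}

\title{A monoid for the quantum $k$-Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E14, 06A07, 14N35, 20M05}
\keywords{Quantum Bruhat order, affine symmetric group, monoid presentation, flag manifold}

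\begin{abstract}
Multiplication by divisor classes in the quantum cohomology of the flag
manifold is governed by chains in the quantum $k$-Bruhat orders. We give a
complete set of relations for the monoid of operators that encodes these
chains. This solves a problem of Colmenarejo and Mayers and extends the
theorem of Bergeron and Sottile for ordinary cohomology. The nonzero elements
of the monoid are in bijection with the affine symmetric group, and this group
carries a universal order containing every quantum $k$-Bruhat interval. We
also show that the presentation is minimal.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$. The small quantum cohomology ring of the manifold of flags in
${\mathbb C}^n$ has a $\Z$-basis indexed by the set $\Sym_n[q]$ of expressions
$q^dw$, where $w\in\Sym_n$ and $q^d$ is a monomial in $q_1,\dots,q_{n-1}$. The
quantum Monk rule of Fomin, Gelfand, and Postnikov~\cite{FGP} writes the
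product of a basis element with the $k$th divisor class as a sum of distinct
basis elements. These are its covers in the {\sl quantum $k$-Bruhat order}
$\le_k$, for $1\le k<n$.

For $q=0$ the chains of this order were described by Bergeron and
Sottile~\cite{BS1,BS2}. An interval $[u,w]_k$ depends only on $wu^{-1}$, and
its maximal chains are the words for one element of a monoid. That monoid has
relations of lengths two and three, and its nonzero elements correspond to
permutations. Benedetti, Bergeron, Colmenarejo, Saliola, and
Sottile~\cite{BBCSS} introduced the corresponding operators on $\Sym_n[q]$,
and observed that a quantum interval $[u,q^dw]_k$ is not determined by
$wu^{-1}$. Colmenarejo and Mayers~\cite[Problem~1.3]{CM} asked for all the
relations among these operators. They determined the relations with at most
four factors, found two families of arbitrary length, and conjectured that
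there are no others. Our aim is to solve their problem, and to carry the whole
of \cite[Theorem~1.1]{BS2} over to the quantum setting.

An {\sl arc} is a pair $\arc{a,b}$ of integers with $a<b<a+n$. We identify it
with its translates $\arc{a+mn,b+mn}$. The monoid $\Mon$ has a $0$ and one
generator $\vv{ab}$ for each of the $n(n-1)$ arcs. A {\sl path} from $d_0$ to
$d_p$ is a word
$$
 P=\vv{d_{p-1}d_p}\cdots\vv{d_1d_2}\vv{d_0d_1},
$$
and $P^*$ is the same word written backwards. Given $\al<\be<\ga<\de\le\al+n$,
a {\sl bridge} is either the empty word or a path from $\de$ to $\al+n$. The
relations of $\Mon$ are
\begin{equation}\label{rel}
\begin{array}{crcll}
(1)&\vv{\be\ga}\vv{\ga\de}P^*\vv{\al\ga}&\equiv&\vv{\be\de}P^*\vv{\al\be}\vv{\be\ga},
   &\mbox{if $P$ is a bridge},\\[2pt]
(2)&\vv{\al\ga}P\,\vv{\ga\de}\vv{\be\ga}&\equiv&\vv{\be\ga}\vv{\al\be}P\,\vv{\be\de},
   &\mbox{if $P$ is a bridge},\\[2pt]
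(3)&\vv{\al\be}\vv{\ga\de}&\equiv&\vv{\ga\de}\vv{\al\be},
   &\mbox{if $\be<\ga<\de<\al+n$}\\
   &&&&\mbox{\quad or $\al<\ga<\de<\be$},\\[2pt]
(4)&\vv{\al\ga}\vv{\be\de}&\equiv&\vv{\be\de}\vv{\al\ga}\equiv0,
   &\mbox{if $\al\le\be<\ga\le\de$},\\[2pt]
(5)&\vv{\be\ga}\vv{\al\be}\vv{\be\ga}&\equiv&\vv{\al\be}\vv{\be\ga}\vv{\al\be}\equiv0,
   &\mbox{if $\al<\be<\ga<\al+n$},\\[2pt]
(6)&\vv{\al\ga}P\,\vv{\be\de}&\equiv&\vv{\be\de}P^*\vv{\al\ga}\equiv0,
   &\mbox{if $P$ is a nonempty bridge}.
\end{array}
\end{equation}
In (1), (2), and (6) it is understood that $\al<\be<\ga<\de\le\al+n$. Each of
(4)--(6) consists of relations of the form $S\equiv0$. Keeping only the
generators with $1\le a<b\le n$ leaves the relations of~\cite{BS2}.

In Section 2 we embed $\Sym_n[q]$ in the affine symmetric group $\Aff$, and we
extend $\le_k$ and its rank function $\ell$ to that group. Let $t_{ab}\in\Aff$
exchange $a+mn$ with $b+mn$ for all $m$. Set
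$$
 \vv{ab}\bullet_kx=
 \begin{cases} t_{ab}x&\mbox{if $t_{ab}x$ covers $x$ in $\le_k$},\\
 0&\mbox{otherwise}.\end{cases}
$$
After reducing $a$ and $b$ modulo $n$, these are the operators
of~\cite{BBCSS,CM}. Words act from right to left, and $0$ acts as zero.
Following~\cite{BS1}, define
$$
 \eta\preceq\zeta\quad\iff\quad
 x\le_k\eta x\le_k\zeta x\ \mbox{ for some $x\in\Aff$ and some $k$}.
$$
Let $\hv{ab}$ be the linear operator on $\Q\Aff$ that sends $\eta$ to
$t_{ab}\eta$ if this element covers $\eta$ in $\preceq$, and to $0$ otherwise.
For a word $W$, let $\hat W$ be the corresponding composition.

\begin{thm}\label{main}\mbox{ }
\begin{enumerate}
\item[(a)] For every $\zeta\in\Aff$ there are $u\in\Sym_n$ and $k$ with
$u\le_k\zeta u$. The number $L(\zeta)=\ell(\zeta x)-\ell(x)$ is the same for
all $x$ and $k$ with $x\le_k\zeta x$.
\item[(b)] The relations \eqref{rel} are complete. That is, two words, or a
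word and $0$, have the same action $\bullet_k$ on $\Sym_n[q]$ for every $k$ if
and only if they are equal in $\Mon$.
\item[(c)] The relation $\preceq$ is a partial order on $\Aff$, ranked by $L$.
If $x\le_k\zeta x$, then $\eta\mapsto\eta x$ is an isomorphism
$[1,\zeta]_\preceq\cong[x,\zeta x]_k$. If $\eta\preceq\zeta$, then
$[\eta,\zeta]_\preceq\cong[1,\zeta\eta^{-1}]_\preceq$.
\item[(d)] The map $W\mapsto\hat W$ is a faithful representation of $\Mon$,
and $W\mapsto\hat W1$ is a bijection $\Mon\to\Aff\cup\{0\}$.
\item[(e)] The words $W$ with $\hat W1=\zeta$ are in bijection with the maximal
chains of $[1,\zeta]_\preceq$. Any two of them are connected by the relations
{\rm(1)--(3)}.
\item[(f)] No relation of \eqref{rel} follows from the others. Every word
displayed in \eqref{rel} is a side of some relation in every presentation of
$\Mon$ on these generators. For $n\ge3$, the least possible length of the
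longest word in such a presentation is $n$.
\end{enumerate}
\end{thm}

What is new here is the completeness and minimality of \eqref{rel}, and the
description of the monoid by $\Aff$. We claim no priority for the individual
relations, whose shape agrees with the summary of~\cite{CM} given above. By
(b), the list in~\cite{CM} is complete exactly when it implies \eqref{rel}. We
have not compared the two lists entry by entry.

Section 2 sets up the affine model. Section 3 gives a criterion for $x\le_ky$
and proves (a)--(e), without using the classical case. Section 4 proves (f),
and Section 5 lists some questions that remain open.

\section{Orders and monoids on $\Aff$}

We first recall the covers of $\le_k$ \cite{FGP,BBCSS}. Let
$1\le i\le k<j\le n$. Then $q^dw$ is covered by
\begin{itemize}
\item $q^d\,w(i\ j)$, if $w(i)<w(j)$ and no $l$ with $i<l<j$ has
$w(i)<w(l)<w(j)$;
\item $q_i\cdots q_{j-1}q^d\,w(i\ j)$, if $w(i)>w(j)$ and every $l$ with
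$i<l<j$ has $w(j)<w(l)<w(i)$.
\end{itemize}
Each cover raises $\ell(q^dw)=\ell(w)+2(d_1+\dots+d_{n-1})$ by one. We use the
same rules for all $d\in\Z^{n-1}$. Covers never lower an exponent, so the
intervals of $\Sym_n[q]$ are unchanged by this extension.

The group $\Aff$ consists of the bijections $x$ of $\Z$ with $x(p+n)=x(p)+n$
and $\sum_{p=1}^n(x(p)-p)=0$. Put $d_0=d_n=0$ and identify $q^dw$ with the
element $x$ given by
$$
 x(i)=w(i)+n(d_i-d_{i-1})\qquad(1\le i\le n).
$$
This is a bijection from $\Z^{n-1}\times\Sym_n$ onto $\Aff$. Note that $\ell$ is
not the Coxeter length of $\Aff$. Lifting the quantum Bruhat graph to the
affine Weyl group is a standard idea, due to Peterson; see~\cite{LS,LNSSS}.
Translation of all arcs by $1$ preserves \eqref{rel}, which reflects the cyclic
symmetry found by Postnikov~\cite{Post}.

Let $\bar p\in\{1,\dots,n\}$ be the residue of $p\in\Z$. Once $k$ is fixed, we
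call a position $p$ {\sl left} if $\bar p\le k$ and {\sl right} otherwise. The
symbols $(a,b)$ and $[a,b]$ denote intervals of integers.

\begin{lem}\label{cover}
The elements covering $x$ in $\le_k$ are the $t_{ab}x$, where $\arc{a,b}$ is an
arc such that $p=x^{-1}(a)$ is left, $r=x^{-1}(b)$ is right, and no position $s$
with $a<x(s)<b$ satisfies $\bar p<\bar s<\bar r$.
\end{lem}

\begin{proof}
Let $x=q^dw$ and $i\le k<j$. Let $\arc{a,b}$ be the arc with $a=x(i)$ and
$b\equiv x(j)\pmod n$. Multiplying by $t_{ab}$ adds $b-a$ to $x(i)$ and subtracts
it from $x(j)$. If $w(i)<w(j)$, then $b-a=w(j)-w(i)$ and the result is
$q^dw(i\ j)$. Otherwise $b-a=n+w(j)-w(i)$ and the result is
$q_i\cdots q_{j-1}q^dw(i\ j)$. In both cases the condition for a cover says
that no $w(l)$ with $i<l<j$ is congruent to an element of $(a,b)$.
\end{proof}

The {\sl product} of a word $W=\vv{a_mb_m}\cdots\vv{a_1b_1}$ is
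$\pi(W)=t_{a_mb_m}\cdots t_{a_1b_1}$. Thus $W\bullet_kx$ is either $\pi(W)x$ or
$0$. Call $W$ {\sl reduced} if $W\bullet_kx\neq0$ for some $x$ and $k$, and let
$R(\zeta)$ be the set of reduced words with product $\zeta$. Factors of reduced
words are reduced.

An integer $c$ is {\sl rising} for $\zeta\in\Aff$ if $\zeta(c)>c$, and
{\sl falling} if $\zeta(c)<c$. For every $h\in\Z$ we have
\begin{equation}\label{flux}
 \#\{c: c\le h<\zeta(c)\}=\#\{c:\zeta(c)\le h<c\}.
\end{equation}
Indeed, the difference of the two sides does not depend on $h$, because
$\zeta$ is a bijection, and its sum over $h=1,\dots,n$ is
$\sum_{c=1}^n(\zeta(c)-c)=0$.

The next notion plays the role of a right descent in a nil-Coxeter monoid.

\begin{definition}\label{init}\sl
An arc $\arc{a,b}$ is {\em initial} for $\zeta$ if
$$
 \zeta(b)\le a,\qquad b\le\zeta(a),\qquad
 \zeta(b)<\zeta(c)<\zeta(a)\ \mbox{ for all }c\in(a,b).
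$$
A {\em peak} of $\zeta$ is a pair $\arc{a,b}$ with $a<b$ such that $a$ is rising,
$b$ is falling, and every point of $(a,b)$ is fixed.
\end{definition}

A peak is an arc, since $a+n$ is rising. It is initial, since neither
$\zeta(a)$ nor $\zeta(b)$ can be one of the fixed points in $(a,b)$. If $c<d$
with $c$ rising and $d$ falling, then $[c,d]$ contains a peak. In particular
every $\zeta\ne1$ has a peak. Distinct peaks span disjoint intervals.

We will often use {\sl reflection}. It replaces $\zeta$ by $c\mapsto-\zeta(-c)$
and $\vv{ab}$ by $\vv{-b,-a}$, keeping the order of the letters in a word. It
exchanges rising and falling points, and it preserves initial arcs and peaks.
It exchanges the right side of (2) with the left side of (1), and the left side
of (2) with the right side of (1). It preserves the family (3), and exchanges
the two types of word in each of (4), (5), and (6).

\section{Quantum $k$-Bruhat orders and the monoid $\Mon$}

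We begin with the quantum form of \cite[Theorem~A]{BS1}. The conditions are
those of Bergeron and Sottile, now imposed at all integer positions. For the
semi-infinite Bruhat order, which allows the covers for all $k$ at once, a
tableau criterion was given by Ishii~\cite{Ishii}.

\begin{prop}\label{crit}
For $x,y\in\Aff$ we have $x\le_ky$ if and only if
\begin{enumerate}
\item[(i)] $x(p)\le y(p)$ for $p$ left, and $x(p)\ge y(p)$ for $p$ right;
\item[(ii)] if $p,p'\in\Z$ are on the same side, $\bar p<\bar p'$, and
$x(p)<x(p')$, then $y(p)<y(p')$.
\end{enumerate}
\end{prop}

Until this is proved, write $x\trianglelefteq y$ for (i) and (ii). This relation
is reflexive and transitive. Say that positions $p,p'$ {\sl cross} from $x$ to
$y$ if $x(p)-x(p')$ and $y(p)-y(p')$ have opposite signs. Consider a cover
$z=t_{ab}x$, with $p$ and $r$ as in Lemma~\ref{cover}. Up to translation, the
pairs that cross from $x$ to $z$ are
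\begin{equation}\label{cross}
 \{p,r\},\qquad\mbox{and}\qquad \{p,s\},\ \{r,s\}\quad\mbox{for }a<x(s)<b.
\end{equation}
Here $\bar s<\bar p$ if $s$ is left, and $\bar r<\bar s$ if $s$ is right. Since
$x(p)<x(s)<x(r)$, no crossing pair satisfies the hypotheses of (ii). Hence
$x\trianglelefteq z$.

\begin{lem}\label{step}
Let $x\trianglelefteq y$, let $\zeta=yx^{-1}$, and let $z=t_{ab}x$ for an arc
$\arc{a,b}$. Then $\arc{a,b}$ is initial for $\zeta$ if and only if $z$ covers
$x$ and $z\trianglelefteq y$.
\end{lem}

\begin{proof}
Put $p=x^{-1}(a)$ and $r=x^{-1}(b)$. For $c\in(a,b)$ put $s=x^{-1}(c)$, so that
$z(r)=a$, $z(s)=c$, and $z(p)=b$.

Suppose that $z$ covers $x$ and $z\trianglelefteq y$. Then (i) gives
$\zeta(b)\le a$ and $b\le\zeta(a)$. If $s$ is left, then $\bar s<\bar p$, so (ii)
gives $\zeta(c)<\zeta(a)$, while (i) gives $\zeta(c)\ge c>\zeta(b)$. If $s$ is
right, then $\bar r<\bar s$, so (ii) gives $\zeta(b)<\zeta(c)$, while (i) gives
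$\zeta(c)\le c<\zeta(a)$. So the arc is initial.

Conversely, suppose that the arc is initial. By (i) for $x\trianglelefteq y$,
the position $p$ is left and $r$ is right. We have $x(p)<x(s)<x(r)$ and
$y(p)>y(s)>y(r)$. So (ii) excludes both $\bar p<\bar s\le k$ and
$k<\bar s<\bar r$, and $z$ covers $x$. Condition (i) for $z\trianglelefteq y$ is
immediate. Condition (ii) is inherited from $x\trianglelefteq y$ for all pairs
that do not cross from $x$ to $z$. For the pairs in \eqref{cross} it asks that
$\zeta(c)<\zeta(a)$ or that $\zeta(b)<\zeta(c)$, and both hold.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{crit}]
Covers satisfy $\trianglelefteq$, so the conditions are necessary. If
$x\trianglelefteq y$ and $x\ne y$, apply Lemma~\ref{step} to a peak of
$yx^{-1}$. We obtain a cover $z$ of $x$ with $z\trianglelefteq y$ and
$\sum_{i=1}^n|y(i)-z(i)|<\sum_{i=1}^n|y(i)-x(i)|$. Now use induction.
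\end{proof}

\begin{lem}\label{exist}
Suppose that $\zeta$ has $k_+$ rising and $k_-$ falling points in $[1,n]$. If
$k_+\le k\le n-k_-$, then $u\le_k\zeta u$ for some $u\in\Sym_n$. Such a $k$ with
$1\le k<n$ always exists.
\end{lem}

\begin{proof}
Choose $u$ so that $u(1),\dots,u(k)$ include all rising points of $[1,n]$ and no
falling point. Arrange that $\zeta(c)-c$ weakly increases along
$u(1),\dots,u(k)$ and along $u(k+1),\dots,u(n)$. Then (i) and (ii) hold. For
$\zeta\ne1$ both $k_+$ and $k_-$ are positive, so we may take $k=k_+$.
\end{proof}

\begin{prop}\label{words}
Let $\zeta\in\Aff$. The set $R(\zeta)$ is nonempty, and:
\begin{enumerate}
\item[(i)] If $W\in R(\zeta)$, then $W\bullet_kx=\zeta x$ when $x\le_k\zeta x$,
and $W\bullet_kx=0$ otherwise.
\item[(ii)] $W'\vv{ab}\in R(\zeta)$ if and only if $\arc{a,b}$ is initial for
$\zeta$ and $W'\in R(\zeta t_{ab})$.
\end{enumerate}
\end{prop}

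\begin{proof}
Nonemptiness follows from Lemma~\ref{exist}, and the ``only if'' part of (ii)
follows from Lemma~\ref{step}. We prove (i) and the rest of (ii) by induction on
the length of the word, the empty word being trivial. Let $\arc{a,b}$ be initial
for $\zeta$, let $W'\in R(\zeta t_{ab})$, and let $x\le_k\zeta x$. By
Lemma~\ref{step}, $z=t_{ab}x$ covers $x$ and $z\le_k\zeta x=(\zeta t_{ab})z$. By
induction $W'\bullet_kz=\zeta x$, so $W'\vv{ab}\bullet_kx=\zeta x$. As such an
$x$ exists, $W'\vv{ab}$ is reduced. If $x\not\le_k\zeta x$, then any word with
product $\zeta$ sends $x$ to $0$.
\end{proof}

So for {\sl every} $x$ and $k$ with $x\le_k\zeta x$, the set $R(\zeta)$ is the set
of maximal chains of $[x,\zeta x]_k$. All its words have the same length,
$L(\zeta)$. By (ii), reflection preserves reduced words. We also record a
restatement of (ii). If $W'\in R(\eta)$, then $W'\vv{ab}$ is reduced if and only
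if
\begin{equation}\label{test}
 \eta(a)\le a,\qquad b\le\eta(b),\qquad
 \eta(a)<\eta(c)<\eta(b)\ \mbox{ for all }c\in(a,b).
\end{equation}

\begin{lem}\label{hold}
In each of {\rm(1)--(3)}, the two sides are reduced and have the same product.
The words in {\rm(4)--(6)} are not reduced. Hence $\bullet_k$ is an action of
$\Mon$.
\end{lem}

\begin{proof}
The last statement follows from the others by Proposition~\ref{words}(i). By
reflection we may omit (1), and one type of word in each of (4)--(6).

In (3) the two transpositions commute, and \eqref{test} holds in both orders.
For $\vv{\al\ga}\vv{\be\de}$ in (4), apply \eqref{test} to $\eta=t_{\al\ga}$ and
the arc $\arc{\be,\de}$. If $\al=\be$ then $\eta(\be)>\be$, and if $\ga=\de$ then
$\eta(\de)<\de$. Otherwise $\eta(\ga)=\al<\be=\eta(\be)$ with $\ga\in(\be,\de)$.
So \eqref{test} fails. The last argument also applies to
$\vv{\al\ga}P\vv{\be\de}$ in (6), since $\pi(P)$ fixes $\be$ and $\ga$. For
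$\vv{\al\be}\vv{\be\ga}\vv{\al\be}$ in (5), the element
$\eta=t_{\al\be}t_{\be\ga}$ has $\eta(\al)=\be>\al$.

In (2), $t_{\be\ga}$ commutes with $\pi(P)$, so
$$
 t_{\al\ga}\pi(P)t_{\ga\de}t_{\be\ga}
 =t_{\al\ga}\pi(P)t_{\be\ga}t_{\be\de}
 =t_{\al\ga}t_{\be\ga}\pi(P)t_{\be\de}
 =t_{\be\ga}t_{\al\be}\pi(P)t_{\be\de}.
$$
It remains to find a permutation $u$ that neither side sends to $0$. We write
entries modulo $n$, with a bar after position $k$. If $P$ is empty and
$\de<\al+n$, take $u=(\al,\be\,|\,\de,\ga,\dots)$. The two sides give the chains
$$
\begin{array}{l}
 (\al,\be\,|\,\de,\ga),\ (\al,\ga\,|\,\de,\be),\ (\al,\de\,|\,\ga,\be),\ (\ga,\de\,|\,\al,\be),\\
 (\al,\be\,|\,\de,\ga),\ (\al,\de\,|\,\be,\ga),\ (\be,\de\,|\,\al,\ga),\ (\ga,\de\,|\,\al,\be).
\end{array}
$$
Otherwise $P$ is a path along $\de=d_0<\dots<d_p=\al+n$ with $p\ge0$. Take
$u=(\be\,|\,\de,\ga,d_1,\dots,d_p,\dots)$. On both sides of (2), each letter finds
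the lower end of its arc in position 1. The only arcs with a displayed residue
in their interior are $\arc{\be,\de}$ and $\arc{\al,\ga}$. When either is applied,
it exchanges positions 1 and 2. So every step is a cover, by
Lemma~\ref{cover}.
\end{proof}

For example, let $n=4$, $(\al,\be,\ga,\de)=(0,1,2,3)$, and $P=\vv{34}$. The two
sides of (2) are the chains
$$
\begin{array}{l}
 1|324\ <_1\ 2|314\ <_1\ 3|214\ <_1\ 4|213\ <_1\ q_1\,2|413,\\
 1|324\ <_1\ 3|124\ <_1\ 4|123\ <_1\ q_1\,1|423\ <_1\ q_1\,2|413.
\end{array}
$$

We turn to completeness. The plan is to shorten the arc of the rightmost letter
of a word until it is a peak, or until a zero appears. The next two lemmas
show that this can always be done.

\begin{lem}\label{land}
Let $\eta\in\Aff$ and $\al<\be<\ga$. Suppose that $\eta(\al)>\be\ge\eta(\be)$,
that $c\le\eta(c)\le\be$ for $c\in(\al,\be)$, that $(\be,\ga)$ consists of fixed
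points, and that $\ga$ is falling. Then some word in $R(\eta)$ ends in
$\vv{\al\ga}$ or in $\vv{\be\ga}\vv{\al\be}$.
\end{lem}

\begin{proof}
The point $\al+n$ is rising and is mapped above $\be$, so it does not lie in
$(\al,\ga]$. Thus $\ga<\al+n$. Since $(\be,\ga)$ consists of fixed points, we have
$\eta(\al)\ge\ga$ and $\eta(\ga)\le\be$. Now $\eta$ maps $(\al,\be)$ into
$(\al,\be]$, and misses only one value there. Hence the smaller of $\eta(\be)$
and $\eta(\ga)$ is at most $\al$.

If $\eta(\ga)$ is the smaller, then $\eta(\ga)<\eta(c)<\ga\le\eta(\al)$ for all
$c\in(\al,\ga)$, so $\arc{\al,\ga}$ is initial for $\eta$. If $\eta(\be)$ is the
smaller, then $\arc{\al,\be}$ is initial for $\eta$. The element $\eta t_{\al\be}$
sends $\be$ to $\eta(\al)>\be$ and agrees with $\eta$ on $(\be,\ga]$, so
$\arc{\be,\ga}$ is one of its peaks. In both cases apply
Proposition~\ref{words}(ii).
\end{proof}

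\begin{lem}\label{key}
Let $\eta\in\Aff$ and let $\arc{a,b}$ be an arc. At least one of the following
holds.
\begin{enumerate}
\item[(A)] $\arc{a,b}$ is a peak of $\eta t_{ab}$.
\item[(B)] $\eta$ has a peak $\arc{c,d}$ with $a<c<d<b$ or $b<c<d<a+n$.
\item[(C)] For some $Y\in R(\eta)$, the word $Y\vv{ab}$ ends in one of the words
of {\rm(4)--(6)}, in the left side of {\rm(1)}, or in the right side
of {\rm(2)}.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that all three fail. This assumption is invariant under reflection.
Note that (A) would hold if $\eta(a)\le a$, $\eta(b)\ge b$, and $\eta$ fixed
every point of $(a,b)$. In particular $\eta\ne1$.

Let $\arc{c,d}$ be a peak of $\eta$, translated so that $a\le c<a+n$. Some word in
$R(\eta)$ ends in $\vv{cd}$. If $c=a$, or $a<c<b\le d$, or $a+n<d\le b+n$, then
$\vv{cd}\vv{ab}$ is a word of (4), and (C) holds. If $d>b+n$, then $\eta$ fixes
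$[a,b]$ pointwise, and (A) holds. Since (B) also fails, we conclude:
\begin{quote}
$(\dagger)$\quad Every peak of $\eta$ has a translate that lies in $[b,a+n]$ and
shares an endpoint with this interval.
\end{quote}
It follows that
\begin{quote}
$(\ddagger)$\quad No rising point precedes a falling point within $[a,b]$, or
within $(b-n,a)$.
\end{quote}

\noindent{\sl Claim.} Suppose that $\eta(a)\le a$, and that the least non-fixed
point $\ga>a$ is falling and satisfies $\ga\le b$. Then $\eta(c)\le a$ for all
$c\in[b-n,a]$, and $(a,b)$ contains a rising point.

\smallskip
To prove this, note that $\eta(\ga)\le a$. By \eqref{flux} there is a largest
$\al\le a$ with $\eta(\al)>a$. We have $\al\ne a$, and $\al>a-n$ by maximality. It
suffices to show that $\al<b-n$, for then $\al+n$ is a rising point of $(a,b)$.

Suppose that $\al>b-n$. By $(\ddagger)$ no point of $(\al,a)$ is falling, and by
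maximality none is mapped above $a$. So Lemma~\ref{land} applies to
$\al<a<\ga$. It gives $Y\in R(\eta)$ such that $Y\vv{ab}$ ends in
$\vv{\al\ga}\vv{ab}$ or in $\vv{a\ga}\vv{\al a}\vv{ab}$. The first is a word of
(4). The second is a word of (5) if $\ga=b$, and is the right side of (2), with
the empty bridge, if $\ga<b$. So (C) holds, a contradiction.

Suppose that $\al=b-n$. Then $b$ is rising, so $\ga<b$. Put $d_0=\al$, and let
$d_1<\dots<d_p$ be the falling points in $(\al,a)$, where $p\ge0$. By
$(\ddagger)$, the points between consecutive $d_i$ are fixed. Define
$\eta_0=\eta$ and $\eta_i=\eta_{i-1}t_{d_{i-1}d_i}$. Then
$\eta_i(d_i)=\eta(\al)>a$, and $\eta_i$ agrees with $\eta$ on $(d_i,b)$. Hence
$\arc{d_i,d_{i+1}}$ is a peak of $\eta_i$ for $i<p$, and Lemma~\ref{land} applies
to $\eta_p$ and $d_p<a<\ga$. The word $P=\vv{d_{p-1}d_p}\cdots\vv{d_0d_1}$ is a
path from $b$ to $d_p+n$, and so it is a bridge for $d_p<a<\ga<b$. We obtain
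$Y\in R(\eta)$ such that $Y\vv{ab}$ ends in
$$
 \vv{d_p\ga}P\,\vv{ab}\qquad\mbox{or}\qquad\vv{a\ga}\vv{d_pa}P\,\vv{ab}.
$$
The first is a word of (6), or of (4) if $p=0$. The second is the right side of
(2). Again (C) holds. This proves the claim.

\smallskip
Suppose now that $b$ is falling. No peak starts at $b$, so by $(\dagger)$ some
peak ends at $a$, and $a$ is falling. By $(\ddagger)$ there is no rising point in
$[a,b]$. Thus the hypotheses of the claim hold and its conclusion fails. Hence
$\eta(b)\ge b$. By reflection, $\eta(a)\le a$.

As (A) fails, $(a,b)$ contains non-fixed points. Let $\ga$ be the least of them
and $\ga'$ the greatest. By $(\ddagger)$, either $\ga$ is falling or $\ga'$ is
rising. After reflecting if necessary, we may assume that $\ga$ is falling. The
claim provides a rising point in $(a,b)$, so $\ga'$ is rising by $(\ddagger)$,
and $\ga<\ga'$. Therefore the claim and its reflection both apply. They show that
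$\eta$ sends no point of $[b,a+n]$ above $a+n$ or below $b$.

The other points of $(\ga',\ga+n)$ are fixed, so $\eta$ permutes this interval.
Since $\ga'$ is rising and $\ga+n$ is falling, we get $\eta(\ga')\ge\ga+n$ and
$\eta(\ga+n)\le\ga'$. Thus $\arc{\ga',\ga+n}$ is initial for $\eta$. But
$a<\ga'<b<\ga+n$, so $\vv{\ga',\ga+n}\vv{ab}$ is a word of (4), and (C) holds.
This final contradiction proves the lemma.
\end{proof}

\begin{thm}\label{complete}
A word that is not reduced is equal to $0$ in $\Mon$. Any two words in
$R(\zeta)$ are connected by the relations {\rm(1)--(3)}.
\end{thm}

\begin{proof}
By Lemma~\ref{hold}, everything equivalent to a reduced word is a reduced word
with the same product. So a derivation that starts from a reduced word cannot
use (4)--(6), and for the second statement it is enough to prove equality in
$\Mon$. We use induction on the length $m$ of the words, the case $m=0$ being
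trivial. We first show the following.
\begin{quote}
$(*)$\quad Every word $W$ of length $m$ is equivalent to $0$, or to a reduced word
whose rightmost letter is a peak of $\pi(W)$.
\end{quote}
Write $W=X\vv{ab}$ and use a second induction, on $b-a$. If $X$ is not reduced,
then $X\equiv0$. Otherwise let $\eta=\pi(X)$. By the induction on $m$, we may
replace $X$ by any word in $R(\eta)$. Apply Lemma~\ref{key}.

In case (A), the word $W$ is reduced by Proposition~\ref{words}(ii), and it has
the required form.

In case (B), we may take $X=X'\vv{cd}$, and then $W\equiv X'\vv{ab}\vv{cd}$ by
(3). Since $t_{ab}$ fixes $[c,d]$ pointwise, $\arc{c,d}$ is also a peak of
$\pi(W)=\eta t_{ab}$. If $X'\vv{ab}$ is not reduced, then it is equivalent to
$0$. If it is reduced, then so is $X'\vv{ab}\vv{cd}$, which has the required
form.

In case (C), either $W\equiv0$, or one of (1) and (2) applies at the right end
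of the word. That relation changes the rightmost letter from $\vv{\al\ga}$ or
$\vv{\be\de}$ to $\vv{\be\ga}$. This arc is shorter, so the second induction
applies. This proves $(*)$.

The first statement of the theorem follows from $(*)$. For the second, let
$W_1,W_2\in R(\zeta)$. By $(*)$ we may assume that $W_1=X_1\vv{ab}$ and
$W_2=X_2\vv{cd}$, where both arcs are peaks of $\zeta$. If the peaks coincide,
then $X_1\equiv X_2$ by induction. Otherwise translate them so that
$b<c<d<a+n$. Then $\arc{c,d}$ is a peak of $\zeta t_{ab}$, and $\arc{a,b}$ is a
peak of $\zeta t_{cd}$. For any $Z\in R(\zeta t_{ab}t_{cd})$, induction and (3)
give
$$
 W_1\equiv Z\vv{cd}\vv{ab}\equiv Z\vv{ab}\vv{cd}\equiv W_2.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(a)--(e)}]\mbox{ }

(a) This is Lemma~\ref{exist} together with Proposition~\ref{words}.

(b) Equivalent words act alike, by Lemma~\ref{hold}. By Theorem~\ref{complete},
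the elements of $\Mon$ are $0$ and the classes $R(\zeta)$ for $\zeta\in\Aff$.
Choose $u\in\Sym_n$ and $k$ with $u\le_k\zeta u$. The class $R(\zeta)$ sends $u$ to
$\zeta u$, and no other element of $\Mon$ does.

(c) By Proposition~\ref{words}, $\eta\preceq\zeta$ if and only if some word in
$R(\zeta)$ ends in a word of $R(\eta)$. In that case $x\le_k\eta x\le_k\zeta x$ for
{\sl all} $x$ and $k$ with $x\le_k\zeta x$. This gives transitivity and the first
isomorphism. It also shows that $\eta\prec\zeta$ implies $L(\eta)<L(\zeta)$, and
that $L$ is a rank function. Both intervals in the second isomorphism are
isomorphic to $[\eta x,\zeta x]_k$.

(d) Let $W_1\in R(\eta)$. By (c) and Proposition~\ref{words}, $t_{ab}\eta$ covers
$\eta$ exactly when $\vv{ab}W_1$ is reduced. So $\hat W\eta=\pi(W)\eta$ if $WW_1$
is reduced, and $\hat W\eta=0$ otherwise. Identify $\eta$ with the class
$R(\eta)$. Then $\hat W$ is left multiplication by $W$ in $\Mon$, and both
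assertions follow.

(e) The words with $\hat W1=\zeta$ are those of $R(\zeta)$. Apply (c) and
Theorem~\ref{complete}.
\end{proof}

The order $\preceq$, and with it the multiplication of $\Mon$, can be read
directly from affine permutations. An {\sl inversion} of $\zeta$ is a pair $c<d$
with $\zeta(c)>\zeta(d)$, taken up to translation by $n$. Let $I_{++}$, $I_{--}$,
and $I_{+-}$ count the inversions with two rising entries, two falling entries,
and one of each.

\begin{cor}\label{explicit}
We have $L(\zeta)=I_{+-}(\zeta)-I_{++}(\zeta)-I_{--}(\zeta)$. Moreover,
$\eta\preceq\zeta$ if and only if
\begin{enumerate}
\item[(i)] $\eta(c)$ lies weakly between $c$ and $\zeta(c)$ for every $c$, and
\item[(ii)] every inversion of $\eta$ whose entries are both rising for $\zeta$,
or both falling for $\zeta$, is an inversion of $\zeta$.
\end{enumerate}
In $\Mon$, the product $R(\theta)R(\eta)$ is $R(\theta\eta)$ if
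$\eta\preceq\theta\eta$, and is $0$ otherwise.
\end{cor}

\begin{proof}
Fix $x\le_k\zeta x$. Up to translation, give weight $+1$ to each crossing pair
of positions on opposite sides, and weight $-1$ to each crossing pair on the
same side. By Proposition~\ref{crit}, a pair crosses at most once along a
chain, so the total weight is additive. By \eqref{cross} it is $1$ for a cover.
So $L(\zeta)$ is the total weight of the pairs that cross from $x$ to $\zeta x$,
and these correspond to the inversions of $\zeta$. Rising points sit in left
positions, and falling points in right positions. By \eqref{flux}, a fixed point
forms equally many inversions with rising and with falling points, so these
contributions cancel. This gives the formula.

If $x\le_k\eta x\le_k\zeta x$, then (i) holds by Proposition~\ref{crit}, and (ii)
holds because no pair crosses twice. Conversely, assume (i) and (ii). Then every
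pair on the same side that crosses from $x$ to $\eta x$ also crosses from $x$ to
$\zeta x$; for a pair containing a fixed point of $\zeta$ this follows from (i).
So each pair on the same side crosses in at most one of the two steps
$x\to\eta x\to\zeta x$, and in the same direction as from $x$ to $\zeta x$.
Proposition~\ref{crit} gives $x\le_k\eta x\le_k\zeta x$. The last assertion
follows from Proposition~\ref{words}.
\end{proof}

Thus a product of two diagrams of strands on a cylinder vanishes when a strand
changes direction, or when two strands with the same direction cross twice. A
rule of this kind also defines the strands algebra of Lipshitz, Ozsv\'ath, and
Thurston~\cite{LOT}.

\section{Minimality of the relations}

Call a word {\sl rigid} if it is reduced and is the only reduced word with its
product. A rigid word is equivalent to nothing but itself, and its factors are
rigid.

\begin{lem}\label{rigid}
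If $P$ is a path from $d_0$ to $d_r$ with $d_r\le d_0+n$, then $P$ and $P^*$ are
rigid.
\end{lem}

\begin{proof}
Let $r\ge1$ and $\zeta=\pi(P)$. Then $\zeta(d_0)=d_r$ and $\zeta(d_1)\le d_0$.
Also $\zeta(d_i)=d_{i-1}$ whenever $i\ge2$ and $d_i<d_0+n$. All other points of
$[d_0,d_0+n)$ are fixed. So $d_0$ is the only rising point of this interval, and
$d_1$ is the only point of $(d_0,d_0+n)$ mapped weakly below $d_0$. Hence the peak
$\arc{d_0,d_1}$ is the only initial arc. Proposition~\ref{words}(ii) and induction
on $r$ show that $P$ is rigid. The word $P^*$ is the reflection of a path of the
same span.
\end{proof}

\begin{prop}\label{two}
Every proper factor of a word displayed in \eqref{rel} is rigid. If $\zeta$ is
the product of the sides of one of {\rm(1)--(3)}, then $R(\zeta)$ consists of
these two sides.
\end{prop}

\begin{proof}
For the first statement we delete a letter at either end of the word and apply
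Lemma~\ref{rigid}. If the word has length two, a single letter remains. If it
has length three, a path or reversed path with two letters and span at most $n$
remains. Up to reflection, the longer words come from (2) and (6) with a nonempty
bridge. They are paths through the points
$$
\begin{array}{l}
 \be,\ \ga,\ \de,\ \dots,\ \al+n,\ \ga+n;\\
 \be,\ \de,\ \dots,\ \al+n,\ \be+n,\ \ga+n;\\
 \be,\ \de,\ \dots,\ \al+n,\ \ga+n.
\end{array}
$$
In each case, removing the first or the last point leaves a span of at most $n$.

For the second statement, it now suffices by Proposition~\ref{words}(ii) to show
that $\zeta$ has only two initial arcs. An initial arc satisfies
$\zeta(b)\le a<b\le\zeta(a)$, and this settles (3). By reflection only (2)
remains. If $P$ is empty and $\de<\al+n$, then $\zeta$ sends $\al,\be,\ga,\de$ to
$\ga,\de,\be,\al$ and fixes the other residues. The only candidates are
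$\arc{\be,\ga}$ and $\arc{\be,\de}$. Otherwise $P$ is a path along
$\de=d_0<\dots<d_p=\al+n$, and
$$
 \zeta(\be)=\ga+n,\qquad\zeta(\ga)=\be,\qquad\zeta(\de)=\al,\qquad
 \zeta(d_i)=d_{i-1}\quad(1\le i\le p),
$$
with the other residues fixed. Again the only candidates are $\arc{\be,\ga}$ and
$\arc{\be,\de}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(f)}]
Let $S$ be a word displayed in \eqref{rel}, and take any presentation of $\Mon$
on the generators $\vv{ab}$. As $S$ is equivalent to $0$ or to a different word,
some nontrivial relation of the presentation has a side that is a factor of
$S$. This side is not rigid, so by Proposition~\ref{two} it is $S$ itself.

In \eqref{rel}, only one relation has $S$ as a side. For (1)--(3) this follows from
Proposition~\ref{two}. For (4)--(6) it holds because $S$ is not reduced, so the
relation must be $S\equiv0$. Hence no relation can be omitted.

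Finally, a bridge has at most $\al+n-\de\le n-3$ letters. For $n\ge3$ this bound
is attained with $(\al,\be,\ga,\de)=(0,1,2,3)$. So the longest words in
\eqref{rel} have length $n$.
\end{proof}

Minimality has the following meaning for the intervals.

\begin{cor}\label{polygon}
Let $x\le_ky$ with $\ell(y)-\ell(x)\ge2$. The open interval $(x,y)_k$ is
disconnected if and only if $yx^{-1}$ is the product of a side of one of
{\rm(1)--(3)}. In that case $[x,y]_k$ is a polygon: it has exactly two maximal
chains, and they meet only at $x$ and $y$. Such polygons occur in every rank from
$3$ to $n$, and in no higher rank.
\end{cor}

\begin{proof}
Applying a relation to a proper factor of a maximal chain preserves at least one
interior element of the chain. So by Theorem~\ref{complete} the open interval is
connected, unless some relation applies to an entire chain. In that case
Proposition~\ref{two} shows that there are exactly two maximal chains. They have
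different first steps and their proper factors are rigid, so they share no
interior element. A comparison between interior elements of the two chains would
produce a third maximal chain. For the last statement, note that bridges of every
length from $0$ to $n-3$ occur, and use Lemma~\ref{exist}.
\end{proof}

\section{Open problems}

By the quantum Monk rule and Proposition~\ref{words}, multiplying the basis
element $x$ by the $m$th power of the $k$th divisor class gives
$$
 \sum|R(\zeta)|\,\zeta x,
$$
summed over all $\zeta\in\Aff$ with $L(\zeta)=m$ and $x\le_k\zeta x$. Both
conditions are made explicit by Proposition~\ref{crit} and
Corollary~\ref{explicit}. Our results do not give a positive rule for
multiplication by an arbitrary Grassmannian Schubert class. We know of no such
rule even for $q=0$; see~\cite{Yu} for recent work on the two-row case.

\begin{prob}
Describe the coefficient of $\zeta x$ in the product of $x$ with a Grassmannian
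Schubert class as the size of a subset of $R(\zeta)$.
\end{prob}

Corollary~\ref{polygon} determines the connected components of all open
intervals. The higher topology, asked about for $q=0$ in \cite[\S5]{BS2}, is not
settled here.

\begin{prob}
Find the M\"obius function of $(\Aff,\preceq)$. Is every open interval
contractible or homotopy equivalent to a sphere?
\end{prob}

Bergeron and Sottile~\cite{BS3} also constructed a monoid for the Lagrangian
order on signed permutations.

\begin{prob}
Find a minimal presentation for the quantum analogue of that monoid.
\end{prob}

\end{document}
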